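\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hm}{H^{*}}
\newcommand{\Hb}{\overline{H}}

\begin{document}
\title[The last vertex covered by a random walk]{Last passage
decompositions, hitting times and the last vertex covered by a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a cycle, every vertex other than the starting point is equally likely to
be the last one visited by a random walk. We determine the corresponding
asymptotic law on the tori $\mathbb{Z}_{n}^{d}$, vertex by vertex, for every
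$d\geq 2$. Starting from the origin, the vertex $x\neq 0$ is last with
probability $n^{-2}(\log |x|/\log n+o(1))$ if $d=2$, and
$n^{-d}(1-G(x)/G(0)+o(1))$ if $d\geq 3$, where $G$ is the Green function and
the errors are uniform in $x$. Both formulae follow from a general theorem on
transitive chains for which Matthews' bound is sharp. The proof starts from a
decomposition at a last passage time, which also shows that on any
vertex-transitive graph with $N$ vertices, no vertex is last with probability
greater than $2/N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_{t})_{t\geq 0}$ be an irreducible Markov chain on a finite set $V$
with $N\geq 2$ elements. Let $T_{x}=\inf \{t\geq 0:X_{t}=x\}$, and let
$C=\max_{x}T_{x}$ be the cover time. The last vertex to be discovered is
$X_{C}$, and we are interested in its law:
\begin{equation*}
p(y,x)=\PP_{y}(X_{C}=x).
\end{equation*}
For the simple random walk on a cycle or on a complete graph, one has
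$p(y,x)=1/(N-1)$ whenever $x\neq y$. Lov\'{a}sz and Winkler (\cite{LW})
proved that no other graph has this property. Idnani and Salem (\cite{IS}),
in their recent study of biased and time-dependent walks on the cycle, list
the law of $X_{C}$ on the torus $\mathbb{Z}_{n}^{d}$ as an open problem for
every $d\geq 2$.

Much more is known about the time $C$ on the torus. Its first order is
classical for $d\geq 3$ (see \cite{AF}), and is due to Dembo, Peres, Rosen
and Zeitouni (\cite{DPRZ}) for $d=2$. For $d\geq 3$, Belius (\cite{belius})
proved that its fluctuations are Gumbel, and that the last vertices, rescaled
by $n$, become uniform on the continuous torus. However, the events
$\{X_{C}=x\}$ have probability of order $1/N$ or less, so that such limit
theorems do not determine $p(y,x)$. In particular, they do not detect the
influence of the starting point, which in the plane turns out to be visible
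at every distance $n^{\gamma }$, $\gamma <1$.\bigskip

Our arguments use little geometry, and we present them for the following
chains.

\begin{defn}
An irreducible continuous time chain on $V$ is of class $(\mathcal{T})$ if
its jump rates are symmetric, $r(u,v)=r(v,u)$, and if the permutations of $V$
which preserve $r$ act transitively.
\end{defn}

\begin{rem}
The simple random walk on a connected vertex-transitive graph, run at total
rate $1$, is of class $(\mathcal{T})$. The law of $X_{C}$ is the same in
discrete and in continuous time.
\end{rem}

For such a chain, we denote by $\pi $ the uniform law on $V$, and we set:
\begin{equation*}
H(y,x)=\EE_{y}(T_{x}),\quad \Hm=\max_{x,y}H(y,x),\quad
\Hb=\EE_{\pi }(T_{x}),\quad h(y,x)=\frac{H(y,x)}{\Hm}.
\end{equation*}
By transitivity, $\Hb$ does not depend on $x$, and the law of $C$ does not
depend on the starting point.

In Section 2, we decompose the path at the last time after which it still
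covers $V$ before reaching $x$. This represents $p(\cdot ,x)$ as a mixture of
hitting probabilities, and yields the bound:
\begin{equation}
p(y,x)\leq \frac{2}{N}.  \label{intro1}
\end{equation}
The constant $2$ is optimal in the class $(\mathcal{T})$.

In Section 3, we compare $p(y,x)$ and $p(z,x)$ by inserting an excursion
through $y$ into a path started at $z$.

In Section 4, we consider sequences of chains of class $(\mathcal{T})$, with
$N\rightarrow \infty $, which satisfy the conditions \textbf{(HC)}:
\begin{itemize}
\item most \textbf{\underline{h}}itting times are nearly maximal:
$\Hb/\Hm\rightarrow 1$;

\item the \textbf{\underline{c}}over time attains the upper bound of Matthews
(\cite{matthews}): $C/(\Hm\log N)\rightarrow 1$ in probability.
\end{itemize}
Our main result is that, under these conditions and uniformly in $x$ and $y$:
\begin{equation}
Np(y,x)=h(y,x)+o(1).  \label{intro2}
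\end{equation}
No asymptotic independence of the unvisited vertices is required. This is
important in the plane, where they are strongly correlated.

In Section 5, we deduce that on $\mathbb{Z}_{n}^{d}$, uniformly in $x\neq 0$:
\begin{equation}
n^{d}p(0,x)=
\begin{cases}
\log |x|/\log n+o(1) & \text{if }d=2, \\
1-G(x)/G(0)+o(1) & \text{if }d\geq 3,
\end{cases}
\label{intro3}
\end{equation}
where $G$ is the Green function of $\mathbb{Z}^{d}$. This answers the
question of \cite{IS} asymptotically in every dimension. For $d\geq 3$, it
gives an equivalent of $p(0,x)$ for all $x\neq 0$. For $d=2$, we obtain an
equivalent as soon as $\log |x|\gg \sqrt{\log n\log \log n}$; closer to the
origin, we do not determine the rate at which $n^{2}p(0,x)$ tends to zero. We
also treat rapidly mixing graphs, and we show by an example that
(\ref{intro2}) may fail without the condition on the cover time.

\section{A last passage representation formula}

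From now on, $X$ is of class $(\mathcal{T})$, and $L$ is its generator.

\subsection{Identities for hitting times}

The facts in this subsection are classical (see \cite{AF}, Chapters 2, 3 and
7). Let $0<\lambda _{2}\leq \dots \leq \lambda _{N}$ be the nonzero
eigenvalues of $-L$, and let $\tau =1/\lambda _{2}$ be the relaxation time.
The matrix
\begin{equation*}
Z(y,x)=\int_{0}^{\infty }\left( \PP_{y}(X_{t}=x)-\frac{1}{N}\right) dt
\end{equation*}
is symmetric, has constant diagonal and zero row sums, and its nonzero
eigenvalues are the $1/\lambda _{i}$. One has:
\begin{equation}
H(y,x)=N\left( Z(x,x)-Z(y,x)\right) ,\qquad
LH(\cdot ,x)=N\one_{\{x\}}-1.  \label{HZ}
\end{equation}
Thus $H$ is symmetric, and $\Hb=NZ(x,x)=\sum_{i}1/\lambda _{i}\geq \tau $.

\begin{lem}
\label{ruin}For $z\neq x$ and any $y$:
\begin{align}
\PP_{y}(T_{z}<T_{x})& =\frac{H(y,x)+H(x,z)-H(y,z)}{2H(x,z)},  \label{ruin1} \\
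\EE_{y}(T_{z}\wedge T_{x})& =\frac{H(y,x)+H(y,z)-H(x,z)}{2}.  \label{ruin2}
\end{align}
In particular, $\PP_{\pi }(T_{z}<T_{x})=1/2$.
\end{lem}

\begin{proof}
By (\ref{HZ}), the processes $H(X_{t},x)-H(X_{t},z)$ and
$H(X_{t},x)+H(X_{t},z)+2t$ are martingales up to $T_{z}\wedge T_{x}$.
Optional stopping gives both formulae. The last assertion is the average of
(\ref{ruin1}) over $y$.
\end{proof}

We shall also use the resolvent. Let $\xi $ be an independent exponential
time with rate $\beta $, and let $R(y,x)=\PP_{y}(X_{\xi }=x)$. The trace of
$R$ is $1+\sum_{i}\beta /(\beta +\lambda _{i})$, so that:
\begin{equation}
\frac{\beta \Hb}{1+\beta \tau }\leq NR(x,x)\leq 1+\beta \Hb.  \label{resolvent}
\end{equation}

\subsection{The representation and a universal bound}

Let $A_{x}=\{X_{C}=x\}$. For $z\neq x$, we define on $\{T_{z}<T_{x}\}$:
\begin{equation*}
g_{z}=\sup \{t<T_{x}:X_{t}=z\},
\end{equation*}
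and we call $(X_{t},\ g_{z}\leq t\leq T_{x})$ the \emph{crossing} from $z$ to
$x$. It is the first excursion away from $z$ which meets $x$, stopped at $x$.
Hence, given $T_{z}<T_{x}$, it is independent of the path before $g_{z}$, and
its law does not depend on the starting point. Let $w_{t}(z,x)$ be the
probability that it visits all of $V\setminus \{z\}$ and lasts less than $t$,
and let $w=w_{\infty }$.

On $A_{x}$ all the times $g_{z}$ are defined, and we set:
\begin{equation*}
g=\min_{z\neq x}g_{z}=\sup \left\{ t:\{X_{s},\ t\leq s\leq C\}=V\right\} .
\end{equation*}

\begin{prop}
\label{representation}For all $x,y\in V$ and $t\in (0,\infty ]$:
\begin{equation}
\PP_{y}(A_{x},\ C-g<t)=\sum_{z\neq x}\PP_{y}(T_{z}<T_{x})\,w_{t}(z,x).
\label{rep}
\end{equation}
Moreover:
\begin{equation}
\sum_{z\neq x}w_{t}(z,x)=\frac{2}{N}\,\PP_{\pi }(C-g<t),\qquad
\EE_{\pi }(g)\leq 2\Hb.  \label{mass}
\end{equation}
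\end{prop}

\begin{proof}
The times $g_{z}$ are distinct. The event $A_{x}\cap \{g=g_{z}\}$ occurs if
and only if $T_{z}<T_{x}$ and the crossing from $z$ to $x$ visits all of
$V\setminus \{z\}$; the duration of this crossing is then $C-g$. This proves
(\ref{rep}).

We now average (\ref{rep}) over $y$. By transitivity, the left side becomes
$N^{-1}\PP_{\pi }(C-g<t)$. By Lemma \ref{ruin}, the right side becomes
$\frac{1}{2}\sum_{z}w_{t}(z,x)$. Finally, the independence of the crossing
and of the path before $g_{z}$ gives:
\begin{equation*}
\EE_{\pi }(g;A_{x})=\sum_{z\neq x}\EE_{\pi }(g_{z};T_{z}<T_{x})\,w(z,x)\leq
\frac{2\Hb}{N},
\end{equation*}
and it remains to sum over $x$.
\end{proof}

\begin{cor}
\label{two}The weights $\kappa _{x}(z)=Nw(z,x)/2$ form a probability on
$V\setminus \{x\}$, and:
\begin{equation}
Np(y,x)=2\sum_{z\neq x}\kappa _{x}(z)\,\PP_{y}(T_{z}<T_{x}).  \label{mixture}
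\end{equation}
In particular, $p(y,x)\leq 2/N$.
\end{cor}

\begin{proof}
Take $t=\infty $ in Proposition \ref{representation}.
\end{proof}

\begin{rem}
The constant $2$ cannot be lowered for any even $N$. Split $V$ into two
halves, with rate $1$ between vertices of the same half and rate $\delta $
between vertices of different halves. If $x$ and $y$ are in different halves,
then $p(y,x)\rightarrow 2/N$ as $\delta \rightarrow 0$.
\end{rem}

\begin{rem}
The first step analysis of \cite{LW} shows that $p(\cdot ,x)$ is
superharmonic away from $x$, and (\ref{mixture}) is its Riesz representation.
What makes this representation useful is that its total mass is known.
\end{rem}

\subsection{Two consequences}

The first one transfers estimates on the cover time to the rare event $A_{x}$,
for any starting point.

\begin{lem}
\label{early}For all $x,y\in V$ and $s,t>0$:
\begin{equation*}
N\,\PP_{y}(A_{x},\ T_{x}<t)\leq 2\,\PP(C<t+s)+\frac{4\Hb}{s}.
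\end{equation*}
\end{lem}

\begin{proof}
On $A_{x}$ we have $C-g\leq T_{x}$. By Proposition \ref{representation}, the
left side is therefore at most
$2\PP_{\pi }(C-g<t)\leq 2\PP(C<t+s)+2\PP_{\pi }(g>s)$. We conclude with
Markov's inequality.
\end{proof}

The second one shows that $Np(y,x)$ is close to $1$ for most $y$, as soon as
$\Hb/\Hm$ is close to $1$.

\begin{lem}
\label{average}For every $x$:
\begin{equation*}
\frac{1}{N}\sum_{y}\left\vert Np(y,x)-1\right\vert \leq 9\sqrt{\tau /\Hb},
\qquad \text{and}\qquad \tau \leq \Hm-\Hb.
\end{equation*}
\end{lem}

\begin{proof}
By (\ref{mixture}), it suffices to bound the $L^{1}(\pi )$ norm of
$v(y)=2\PP_{y}(T_{z}<T_{x})-1$, for each $z\neq x$. This function is centered
and bounded by $1$, so that $\Vert Rv\Vert _{L^{2}(\pi )}\leq \beta \tau $.
It is harmonic outside $\{x,z\}$, so that
$|v-Rv|(y)\leq 2\PP_{y}(T_{x}\wedge T_{z}\leq \xi )$. Since
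$1/N=\PP_{\pi }(T_{x}\leq \xi )R(x,x)$, we get from (\ref{resolvent}):
\begin{equation*}
\Vert v\Vert _{L^{1}(\pi )}\leq \beta \tau +\frac{4(1+\beta \tau )}{\beta \Hb}.
\end{equation*}
The choice $\beta =(\tau \Hb)^{-1/2}$ gives the first inequality.

The matrix $(\Hm-H(y,x))/N=Z(y,x)+(\Hm-\Hb)/N$ has nonnegative entries and
row sums $\Hm-\Hb$, and $\tau $ is one of its eigenvalues. This gives the
second inequality.
\end{proof}

\section{Insertion of an excursion and a comparison inequality}

In this section, we fix $x\in V$ and $\varepsilon \in (0,1]$. A covering path
started at $y$ can be turned into a covering path started at $z$, by adding a
short piece from $z$ to $y$. Now, the excursions away from $z$ can be
permuted without changing the range. Hence, if $p(y,x)$ were too large, the
paths from $z$ which end their covering at $x$ would contain too many
excursions through $y$. We shall exclude this by a large deviation estimate.

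For $z\neq x$, we normalize the excursion measure at $z$ as follows:
\begin{equation*}
\nu _{z}=\frac{\Hm}{N}\sum_{v\neq z}r(z,v)\PP_{v},
\end{equation*}
the paths being stopped at $T_{z}$. When indexed by $N/\Hm$ times the time
spent at $z$, the excursions form a Poisson point process with characteristic
measure $\nu _{z}$. From (\ref{HZ}) and (\ref{ruin1}), we obtain:
\begin{equation}
\nu _{z}(T_{x}<T_{z})=\frac{1}{2h(z,x)}\geq \frac{1}{2}.  \label{killing}
\end{equation}
For distinct $x,y,z$, the rate of short passages from $z$ to $y$ is:
\begin{equation*}
q(z,y)=\nu _{z}\left( T_{y}\leq \varepsilon \Hm,\ T_{y}<T_{x}\wedge
T_{z}\right) .
\end{equation*}

\begin{lem}
\label{fast}We have $q(z,y)=q(y,z)$. Moreover, there is
$c_{\varepsilon }>0$, depending only on $\varepsilon $, such that for every
$y\neq x$, at least $2c_{\varepsilon }N-1$ vertices $z\notin \{x,y\}$ satisfy
$q(z,y)\geq c_{\varepsilon }$.
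\end{lem}

\begin{proof}
The quantity $Nq(z,y)/\Hm$ is a sum over the discrete paths from $z$ to $y$
whose interior vertices avoid $\{x,y,z\}$. Each term is the product of the
rates along the path, divided by the total jump rates at the interior
vertices, and multiplied by the probability that the holding times at these
vertices add up to at most $\varepsilon \Hm$. Each term is invariant under
reversal of the path, whence the symmetry.

Let $\alpha =\PP_{\pi }(T_{y}<T_{x},\,T_{y}\leq \xi )$, and define
$\alpha ^{\prime }$ by exchanging $x$ and $y$. The Markov property at
$T_{x}\wedge T_{y}$ gives:
\begin{equation*}
\frac{1}{N}=\alpha R(y,y)+\alpha ^{\prime }R(x,y)
=\alpha R(y,x)+\alpha ^{\prime }R(x,x).
\end{equation*}
As $R(x,x)=R(y,y)>R(x,y)=R(y,x)$, it follows that
$\alpha =\alpha ^{\prime }\geq 1/(2NR(x,x))$. With $\beta =b/\Hm$, we deduce
from (\ref{resolvent}):
\begin{equation*}
\PP_{\pi }(T_{y}\leq \varepsilon \Hm,\ T_{y}<T_{x})\geq
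\frac{1}{2(1+b)}-e^{-b\varepsilon }.
\end{equation*}
We choose $b$ so that the right side is positive, and call it
$4c_{\varepsilon }$. Then at least $2c_{\varepsilon }N$ vertices $z$, all
different from $x$, satisfy:
\begin{equation*}
\PP_{z}(T_{y}\leq \varepsilon \Hm,\ T_{y}<T_{x})\geq 2c_{\varepsilon }.
\end{equation*}
For $z\neq y$, this event forces the first excursion which meets $\{x,y\}$ to
be of the kind counted by $q(z,y)$. Its probability is thus at most
$q(z,y)/\nu _{z}(T_{x}\wedge T_{y}<T_{z})\leq 2q(z,y)$, by (\ref{killing}).
\end{proof}

The next lemma collects the exponential moments we need. We set:
\begin{equation*}
\Lambda _{t}=\frac{N}{\Hm}\int_{0}^{t}\one_{\{X_{s}=z\}}ds,\qquad
\Lambda =\Lambda _{T_{x}}.
\end{equation*}

\begin{lem}
\label{moments}Assume that $h(z,x)\geq \varepsilon $. Then, for every $v\in V$:
\begin{gather}
\EE_{v}\left( e^{T_{z}/\Hm};T_{z}<T_{x}\right) \leq \frac{h(v,x)}{h(z,x)},
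\label{m1} \\
\frac{1}{N}+\nu _{z}\left( e^{T_{z}/\Hm}-1;T_{z}<T_{x}\right) \leq
\nu _{z}(T_{x}<T_{z}),  \label{m2} \\
\nu _{z}\left( e^{T_{x}/\Hm};T_{x}<T_{z}\right) \leq \frac{3}{\varepsilon },
\label{m3} \\
\EE_{v}\exp \left( \left( 1+\frac{\varepsilon }{4}\right) \frac{T_{x}}{\Hm}
-\frac{2\Lambda }{\varepsilon }\right) \leq \frac{4}{\varepsilon }.  \label{m4}
\end{gather}
\end{lem}

\begin{proof}
Away from $x$, we have $Lh(\cdot ,x)=-1/\Hm\leq -h(\cdot ,x)/\Hm$. Hence
$e^{t/\Hm}h(X_{t},x)$, stopped at $T_{x}$, is a nonnegative supermartingale,
and (\ref{m1}) follows. Summing (\ref{m1}) against $\Hm r(z,v)/N$, we get:
\begin{equation*}
\nu _{z}\left( e^{T_{z}/\Hm};T_{z}<T_{x}\right) \leq
\nu _{z}(1)-\frac{1}{Nh(z,x)}\leq \nu _{z}(1)-\frac{1}{N},
\end{equation*}
where $\nu _{z}(1)$ is the total mass of $\nu _{z}$. This is (\ref{m2}).

Next, let $u(v)=\EE_{v}(T_{x}\wedge T_{z})/\Hm$ and $\psi =u+\varepsilon /4$.
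By (\ref{ruin2}) and (\ref{HZ}):
\begin{equation*}
\frac{\varepsilon }{4}\leq \psi \leq 1-\frac{\varepsilon }{4},\qquad
\Hm L\psi =-1+\frac{N}{2}\one_{\{z\}}\quad \text{on }V\setminus \{x\}.
\end{equation*}
Thus $\Hm L\psi /\psi \leq -(1+\varepsilon /4)+(2N/\varepsilon )\one_{\{z\}}$
on $V\setminus \{x\}$, and the process
\begin{equation*}
\psi (X_{t})\exp \left( \left( 1+\frac{\varepsilon }{4}\right) \frac{t}{\Hm}
-\frac{2\Lambda _{t}}{\varepsilon }\right) ,
\end{equation*}
stopped at $T_{x}$, is a nonnegative supermartingale. This gives (\ref{m4}).
Stopping it at $T_{x}\wedge T_{z}$, we also obtain
$\EE_{v}(e^{(T_{x}\wedge T_{z})/\Hm})\leq 1+4u(v)/\varepsilon $. Since
$u(z)=0$, it follows that:
\begin{equation*}
\nu _{z}\left( e^{(T_{x}\wedge T_{z})/\Hm}-1\right) \leq
\frac{4}{\varepsilon }\,\frac{\Hm}{N}\,Lu(z)\leq \frac{2}{\varepsilon }.
\end{equation*}
Adding $\nu _{z}(T_{x}<T_{z})\leq 1/(2\varepsilon )$ proves (\ref{m3}).
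\end{proof}

We are now ready for the comparison inequality, which holds for every chain
of class $(\mathcal{T})$.

\begin{thm}
\label{comparison}There are constants $a,K>0$, depending only on
$\varepsilon $, with the following property. Let $x,y,z$ be distinct, with
$h(z,x)\geq \varepsilon $ and $q(z,y)\geq c_{\varepsilon }$. Then, for all
$\sigma \in \lbrack \varepsilon h(y,x),1]$ and $0<D<\log N$:
\begin{equation}
Np(y,x)\leq \left( e^{\varepsilon }\frac{h(y,x)}{h(z,x)}+\sigma \right)
Np(z,x)+\mathcal{R}(\sigma ,D),  \label{comp}
\end{equation}
where
\begin{equation}
\mathcal{R}(\sigma ,D)=\frac{K}{\sigma }e^{2D}N^{-a\sigma }
+2\,\PP\left( C<\Hm\left( \log N-\frac{D}{2}\right) \right) +\frac{8}{D}.
\label{remainder}
\end{equation}
\end{thm}

\begin{proof}
We write $q=q(z,y)$ and $\rho =e^{\varepsilon }h(y,x)/h(z,x)$, and we set:
\begin{equation*}
t_{0}=\Hm(\log N-D),\qquad l_{0}=\frac{\varepsilon ^{2}}{16}\log N,\qquad
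B=A_{x}\cap \{T_{x}\geq t_{0},\ \Lambda >l_{0}\}.
\end{equation*}

\emph{Step 1: reduction to the event $B$.} By Lemma \ref{early} with
$s=D\Hm/2$, the quantity $N\PP_{y}(A_{x},T_{x}<t_{0})$ is bounded by the last
two terms of (\ref{remainder}). By (\ref{m4}) and Markov's inequality:
\begin{equation}
N\,\PP_{y}(T_{x}\geq t_{0},\ \Lambda \leq l_{0})\leq
\frac{4}{\varepsilon }e^{2D}N^{-\varepsilon /8}.  \label{step1}
\end{equation}
It remains to bound $\PP_{y}(B)$.

\emph{Step 2: insertion.} We call \emph{loops} the excursions away from $z$
which avoid $x$, and we denote by $\nu ^{0}$ the restriction of $\nu _{z}$ to
loops. Let $k=\nu _{z}(T_{x}<T_{z})$. Under $\PP_{z}$, the variable $\Lambda $
is exponential with rate $k$. Given $\Lambda $, the unordered collection
$\Pi $ of the loops made before $T_{x}$ is a Poisson process with intensity
$\Lambda \nu ^{0}$. The crossing $\eta $ from $z$ to $x$ is independent of
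$(\Lambda ,\Pi )$, with law $k^{-1}\nu _{z}(\,\cdot \,;T_{x}<T_{z})$, the
path being stopped at $T_{x}$. Writing $\zeta $ for the duration of a path, we
have:
\begin{equation}
T_{x}=\frac{\Hm\Lambda }{N}+\sum_{\omega \in \Pi }\zeta (\omega )+\zeta (\eta ).
\label{duration}
\end{equation}
Thus $\one_{B}$ is a function of $(\Lambda ,\Pi ,\eta )$.

Say that a loop is \emph{fast} if it reaches $y$ within time $\varepsilon \Hm$,
and let $M$ be the number of fast loops in $\Pi $. By the strong Markov
property, under $\nu ^{0}$ restricted to fast loops, the part of the loop
after $T_{y}$ is distributed as $q\,\PP_{y}(\,\cdot \,;T_{z}<T_{x})$, the path
being stopped at $T_{z}$.

Under $\PP_{y}$, the event $B$ requires $T_{z}<T_{x}$. The path then consists
of an initial piece from $y$ to $z$, followed by an independent path started
at $z$, which is described by a triple $(\Lambda ,\Pi ,\eta )$. Suppose that
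the whole path belongs to $B$, and let $\omega $ be a fast loop whose part
after $T_{y}$ is this initial piece. Then
$(\Lambda ,\Pi +\delta _{\omega },\eta )$ also belongs to $B$: indeed, it
covers $V$, its duration is no smaller, and $\Lambda $ is unchanged. Hence:
\begin{equation}
q\,\PP_{y}(B)\leq \EE_{z}\int_{\{\text{fast}\}}\nu ^{0}(d\omega )\,
\one_{B}(\Lambda ,\Pi +\delta _{\omega },\eta )
=\EE_{z}\left( \frac{M}{\Lambda };B\right) .  \label{mecke}
\end{equation}
The equality is Mecke's formula (\cite{LP}, Theorem 4.1), applied
conditionally on $(\Lambda ,\eta )$.

\emph{Step 3: the number of fast loops.} By (\ref{m1}), we have
$\nu ^{0}(e^{\zeta /\Hm};\text{fast})\leq q\rho $. Together with (\ref{m2}),
this gives, for $\theta >0$:
\begin{equation*}
\frac{1}{N}+\nu ^{0}\left( e^{\zeta /\Hm+\theta \one_{\{\text{fast}\}}}-1\right)
\leq k+(e^{\theta }-1)q\rho .
\end{equation*}
We now use (\ref{duration}) and the exponential formula for $\Pi $. The term
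$k$ cancels the exponential factor in the density $ke^{-kl}$ of $\Lambda $,
and $k\,\EE(e^{\zeta (\eta )/\Hm})\leq 3/\varepsilon $ by (\ref{m3}). For
every Borel function $\varphi \geq 0$, we thus get:
\begin{equation}
\EE_{z}\left( e^{T_{x}/\Hm+\theta M}\varphi (\Lambda )\right) \leq
\frac{3}{\varepsilon }\int_{0}^{\infty }e^{(e^{\theta }-1)q\rho l}\varphi (l)\,dl.
\label{laplace}
\end{equation}
Take $\theta =\varepsilon ^{2}/6$. Since $\rho \leq 3\sigma /\varepsilon ^{2}$,
we have:
\begin{equation*}
(e^{\theta }-1)\rho \leq (\theta +\theta ^{2})\rho \leq \theta (\rho +\sigma /2).
\end{equation*}
On $B$, we have $e^{T_{x}/\Hm}\geq Ne^{-D}$, and therefore:
\begin{equation*}
\frac{M}{\Lambda }\leq q(\rho +\sigma )+\frac{e^{D}}{N\theta l_{0}}
\exp \left( \frac{T_{x}}{\Hm}+\theta M-\theta q(\rho +\sigma )\Lambda \right) .
\end{equation*}
We insert this in (\ref{mecke}), and we apply (\ref{laplace}) with
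$\varphi (l)=e^{-\theta q(\rho +\sigma )l}\one_{\{l>l_{0}\}}$. This yields:
\begin{equation*}
N\,\PP_{y}(B)\leq (\rho +\sigma )Np(z,x)
+\frac{6e^{D}}{\varepsilon \theta ^{2}q^{2}\sigma l_{0}}
e^{-\theta q\sigma l_{0}/2}.
\end{equation*}
Since $q\geq c_{\varepsilon }$, $\sigma \leq 1$ and $N\geq 3$, the sum of the
last term and of (\ref{step1}) is at most $K\sigma ^{-1}e^{2D}N^{-a\sigma }$,
for suitable $a$ and $K$.
\end{proof}

\section{The law of the last vertex in terms of hitting times}

The remainder (\ref{remainder}) can be made small precisely when the cover
time is close to $\Hm\log N$. Theorem \ref{comparison} then turns the
averaged estimate of Lemma \ref{average} into a pointwise one.

\begin{thm}
\label{main}For a sequence of chains of class $(\mathcal{T})$ which satisfies
the conditions \textbf{(HC)}, we have:
\begin{equation*}
\max_{x,y\in V}\left\vert N\,\PP_{y}(X_{C}=x)-\frac{\EE_{y}(T_{x})}{\Hm}
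\right\vert \longrightarrow 0.
\end{equation*}
\end{thm}

\begin{proof}
Fix $\varepsilon \in (0,1/2)$. All the estimates below are uniform in $x$ and
$y$. We may assume that $x\neq y$, since both terms vanish otherwise.

As $\Hb/\Hm\rightarrow 1$ and $h\leq 1$, all but $o(N)$ vertices $z$ satisfy
$h(z,x)\geq 1-\varepsilon $. By Lemma \ref{average}, all but $o(N)$ satisfy
$|Np(z,x)-1|\leq \varepsilon $. For $N$ large, Lemma \ref{fast} thus provides
a vertex $z\notin \{x,y\}$ such that:
\begin{equation*}
h(z,x)\geq 1-\varepsilon ,\qquad |Np(z,x)-1|\leq \varepsilon ,\qquad
q(z,y)=q(y,z)\geq c_{\varepsilon }.
\end{equation*}
By Theorem \ref{comparison}, for all $\sigma \in \lbrack \varepsilon h(y,x),1]$
and $0<D<\log N$:
\begin{equation}
Np(y,x)\leq (1+\varepsilon )\left( \frac{e^{\varepsilon }h(y,x)}{1-\varepsilon }
+\sigma \right) +\mathcal{R}(\sigma ,D).  \label{upper}
\end{equation}
The condition on the cover time allows us to choose $D\rightarrow \infty $,
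with $D=o(\log N)$, such that $\PP(C<\Hm(\log N-D/2))\rightarrow 0$. Then
$\mathcal{R}(\varepsilon ,D)\rightarrow 0$, and (\ref{upper}) with
$\sigma =\varepsilon $ gives:
\begin{equation*}
Np(y,x)\leq h(y,x)+O(\varepsilon )+o(1).
\end{equation*}

If $h(y,x)<\varepsilon $, we trivially have $Np(y,x)\geq h(y,x)-\varepsilon $.
Otherwise, Theorem \ref{comparison} also applies with $y$ and $z$ exchanged:
\begin{equation*}
1-\varepsilon \leq Np(z,x)\leq
\left( \frac{e^{\varepsilon }}{h(y,x)}+\varepsilon \right) Np(y,x)+o(1).
\end{equation*}
In both cases $Np(y,x)\geq h(y,x)-O(\varepsilon )-o(1)$. We let
$N\rightarrow \infty $, and then $\varepsilon \rightarrow 0$.
\end{proof}

\section{Examples and applications}

We begin with the simple random walk on $\mathbb{Z}_{n}^{d}$, for which
$N=n^{d}$. We identify a vertex with its representative in $(-n/2,n/2]^{d}$,
and we write $|x|$ for the Euclidean norm of this representative. If $(S_{t})$
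is the walk on $\mathbb{Z}^{d}$ started at $0$, then, uniformly in $x$:
\begin{equation}
Z(0,x)=\int_{0}^{n^{2}}\PP(S_{t}=x)\,dt+O(n^{2-d}).  \label{torusZ}
\end{equation}
Indeed, $\PP_{0}(X_{t}=x)=\sum_{j\in \mathbb{Z}^{d}}\PP(S_{t}=x+nj)$. By the
usual heat kernel bounds (see \cite{LL}, Chapter 2), the terms $j\neq 0$ add
up to $O(n^{-d})$ for $t\leq n^{2}$. For $t\geq n^{2}$, the integrand which
defines $Z$ is $O(n^{-d}e^{-(t-n^{2})/\tau })$, and $\tau =O(n^{2})$.

\subsection{Tori of dimension at least three}

Let $G(x)=\int_{0}^{\infty }\PP(S_{t}=x)\,dt$. The probability that $S$ never
visits $x$ is $1-G(x)/G(0)$.

\begin{prop}
For $d\geq 3$, uniformly in $x\neq 0$:
\begin{equation*}
p(0,x)=\frac{1+o(1)}{n^{d}}\left( 1-\frac{G(x)}{G(0)}\right) .
\end{equation*}
\end{prop}

\begin{proof}
By (\ref{HZ}) and (\ref{torusZ}), $H(0,x)/N=G(0)-G(x)+O(n^{2-d})$. Since $G$
tends to zero at infinity, both $\Hm/N$ and $\Hb/N$ converge to $G(0)$.
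Moreover, $C/(G(0)N\log N)\rightarrow 1$ in probability (see \cite{belius}).
Thus Theorem \ref{main} applies. As $1-G(x)/G(0)$ is bounded away from zero
for $x\neq 0$, the additive error is also a relative one.
\end{proof}

\subsection{The planar torus}

When $d=2$, the local central limit theorem shows that the integral in
(\ref{torusZ}) equals $\frac{2}{\pi }\log (n/(1+|x|))+O(1)$. Hence, uniformly
in $x\neq 0$:
\begin{equation}
H(0,x)=\frac{2}{\pi }n^{2}\left( \log |x|+O(1)\right) .  \label{planarH}
\end{equation}
In particular, $\Hm$ and $\Hb$ are both equal to
$\frac{2}{\pi }n^{2}(\log n+O(1))$.

\begin{prop}
\label{planar}On $\mathbb{Z}_{n}^{2}$, we have:
\begin{equation*}
\max_{x\neq 0}\left\vert n^{2}p(0,x)-\frac{\log |x|}{\log n}\right\vert
\longrightarrow 0.
\end{equation*}
\end{prop}

\begin{proof}
The theorem of Dembo, Peres, Rosen and Zeitouni (\cite{DPRZ}) states that
$C/(n\log n)^{2}\rightarrow 4/\pi $ in probability. By (\ref{planarH}), we
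have $\Hm\log N\sim \frac{4}{\pi }(n\log n)^{2}$. The conditions \textbf{(HC)}
are therefore satisfied, and we apply Theorem \ref{main}.
\end{proof}

Thus a vertex at distance $n^{\gamma }$ from the starting point, with
$0<\gamma <1$, is last with probability asymptotic to $\gamma n^{-2}$. To
reach smaller distances, we use two further results.

\begin{itemize}
\item Ding (\cite{ding}) proved that, with probability tending to one,
\begin{equation*}
\sqrt{C/(2n^{2})}=\sqrt{2/\pi }\,\log n+O(\log \log n).
\end{equation*}

\item Zhai (\cite{zhai}, Theorem 1.1) proved the following for a connected
graph with $E$ edges. Let $\mathsf{r}$ be the largest effective resistance
between two vertices, and let $\mathsf{m}$ be the expected maximum of the
Gaussian free field pinned at the starting point. Then, for a universal
constant $K_{0}$ and all $\lambda \geq K_{0}$:
\begin{equation*}
\PP\left( |C-E\mathsf{m}^{2}|\geq E\left( \mathsf{m}\sqrt{\lambda \mathsf{r}}
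+\lambda \mathsf{r}\right) \right) \leq K_{0}e^{-\lambda /K_{0}}.
\end{equation*}
\end{itemize}

On the torus, $E=2n^{2}$, $\mathsf{r}=O(\log n)$ and
$\mathsf{m}\leq \sqrt{2\mathsf{r}\log N}=O(\log n)$. Taking for $\lambda $ a
large constant and comparing the two results, we see that
$E\mathsf{m}^{2}=\Hm(\log N+O(\sqrt{\log n}))$. Taking next
$\lambda =2K_{0}\log \log n$, we find a constant $K_{1}$ such that, for $n$
large:
\begin{equation}
\PP\left( C<\Hm\left( \log N-K_{1}\sqrt{\log n\log \log n}\right) \right)
\leq \frac{1}{\log n}.  \label{tail}
\end{equation}
Here it does not matter whether time is discrete or continuous, because the
difference between the two cover times is centered, with variance
$\EE(C)=O(n^{2}\log ^{2}n)$.

\begin{prop}
Let $x=x_{n}\in \mathbb{Z}_{n}^{2}$.
\begin{enumerate}
\item If $|x|\rightarrow \infty $, then
$p(0,x)\geq (1-o(1))\dfrac{\log |x|}{n^{2}\log n}$.

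\item If $\log |x|/\sqrt{\log n\log \log n}\rightarrow \infty $, then
$p(0,x)\sim \dfrac{\log |x|}{n^{2}\log n}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Proposition \ref{planar}, and passing to subsequences, we may assume
that $\log |x|=o(\log n)$. By (\ref{mixture}), it suffices to bound
$2\PP_{0}(T_{z}<T_{x})$ from below, uniformly in $z\neq x$. Let
$b=\log |z-x|$. By the triangle inequality,
$|z|\leq 2\max (|x|,|z-x|)$. Hence (\ref{ruin1}) and (\ref{planarH}) give a
constant $K_{2}>0$ such that:
\begin{equation*}
2\PP_{0}(T_{z}<T_{x})\geq \frac{\min (\log |x|,b)-K_{2}}{b+K_{2}}.
\end{equation*}
If $b\geq \log |x|$, the right side is at least $(1-o(1))\log |x|/\log n$. If
$3K_{2}\leq b<\log |x|$, it is at least $1/2$. If $b<3K_{2}$, every neighbour
of $x$ is joined to $z$ by a path of bounded length which avoids $x$. As the
walk visits a neighbour of $x$ before $T_{x}$, the probability
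$\PP_{0}(T_{z}<T_{x})$ is then bounded below by a positive constant. This
proves (1).

(2) Let $\gamma =h(0,x)$, so that $\gamma \sim \log |x|/\log n$. We apply
(\ref{upper}) with $\sigma =\varepsilon \gamma $ and
$D=2K_{1}\sqrt{\log n\log \log n}$. By assumption,
$\gamma \log N/D\rightarrow \infty $. The first term of (\ref{remainder}) is
therefore $O(e^{-D}\log n)$, and the second one is $O(1/\log n)$ by
(\ref{tail}). Both are $o(\gamma )$. So is the third one, since
$1/D=o(D/\log N)$. Thus:
\begin{equation*}
\limsup_{n\rightarrow \infty }\frac{n^{2}p(0,x)}{\gamma }\leq
(1+\varepsilon )\left( \frac{e^{\varepsilon }}{1-\varepsilon }+\varepsilon \right) .
\end{equation*}
We let $\varepsilon \rightarrow 0$, and we combine with (1).
\end{proof}

\subsection{Rapidly mixing graphs}

The next statement applies, for instance, to hypercubes and to all
vertex-transitive expanders.

\begin{prop}
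For simple random walks on connected vertex-transitive graphs with
$N\rightarrow \infty $ and $\tau \leq N^{o(1)}$, the conditions \textbf{(HC)}
hold, and hence so does (\ref{intro2}).
\end{prop}

\begin{proof}
Since $\lambda _{i}\leq 2$, we have $Z(x,x)=\Hb/N\geq 1/4$. The integrand
which defines $Z$ is at least $-\min (1/N,e^{-t/\tau })$, so that:
\begin{equation*}
\Hm-\Hb=-N\min_{y}Z(y,x)\leq \tau (1+\log N)=o(\Hb).
\end{equation*}
Now fix $\varepsilon >0$. For $N$ large, $h(y,x)<1-\varepsilon $ implies
$Z(y,x)\geq \varepsilon Z(x,x)/2$. As $\sum_{y}Z(y,x)^{2}\leq \tau Z(x,x)$,
this happens for at most $16\tau /\varepsilon ^{2}$ vertices $y$. A greedy
choice thus gives a set $W$ of $N^{1-o(1)}$ vertices whose mutual hitting
times are at least $(1-\varepsilon )\Hm$. The bounds of Matthews
(\cite{matthews}) read:
\begin{equation*}
(1-\varepsilon )\Hm\log |W|\leq \EE(C)\leq \Hm(1+\log N).
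\end{equation*}
Hence $\EE(C)\sim \Hm\log N$. Finally, Aldous (\cite{aldous}) proved that
$C/\EE(C)\rightarrow 1$ in probability whenever $\Hm=o(\EE(C))$.
\end{proof}

\subsection{An example where the formula fails}

We end by showing that the first condition in \textbf{(HC)} does not suffice
for (\ref{intro2}). Let $V$ consist of $k\geq 2$ rows of $m$ vertices. At
rate $1$, the chain jumps to a uniform point of $V$; at rate $m$, it jumps to
a uniform point of its current row. This chain is of class $(\mathcal{T})$.

For $y\neq x$, we have $H(y,x)=(1+\Hb)/2$ if $x$ and $y$ are in the same row,
and $H(y,x)=1+\Hb$ otherwise. Hence $h(y,x)=1/2$ within a row, and
$1-\Hb/\Hm=(m+1)/(2km)\leq 1/k$.

Fix $k$, and let $m\rightarrow \infty $. By the coupon collector's theorem, a
row is covered when the time spent in it reaches $\log m+O(1)$, in
probability. The index of the current row is a Markov chain whose law does
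not depend on $m$, and its occupation times satisfy the functional central
limit theorem. It follows that the cover times of the $k$ rows, centered at
$k\log m$ and divided by $\sqrt{\log m}$, converge in law to an exchangeable
Gaussian vector with almost surely distinct coordinates. The last row to be
covered is therefore asymptotically uniform, and by symmetry
$Np(y,x)\rightarrow 1$ for distinct $x,y$ in the same row.

If we now let $k\rightarrow \infty $ slowly enough with $m$, we obtain a
sequence for which $\Hb/\Hm\rightarrow 1$, and yet
$Np(y,x)-h(y,x)\rightarrow 1/2$ for these pairs.

\end{document}
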